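\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Needle sequence and Whittaker's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A needle sequence is a sequence of solutions of an elliptic equation which
converges to a singular solution away from a given curve. Such sequences are
the input of the probe method. Ikehata proved that, for a straight needle in
three dimensions, the regular part of Yarmukhamedov's Carleman function
generates a needle sequence for the Laplace equation, and that its Vekua
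transform generates one for the Helmholtz equation at every wave number.
We give a short and self-contained proof of both theorems. Cauchy's theorem on
a half-strip turns the regular part into Whittaker's integral, which is visibly
harmonic. A single estimate by absolute values then gives the convergence for
both equations. The two parameters of the construction may tend to their limits
independently.

\medskip\noindent
AMS: 35R30, 35J05, 35C15, 33E12
\end{abstract}

\section{Introduction}

In \cite{I98} Ikehata introduced the probe method, which reconstructs an unknown
inclusion from the Dirichlet-to-Neumann map. In the formulation of \cite{I05}
the map is tested on a {\it needle sequence}: a sequence of solutions of the
background equation which converges to a singular solution off a curve, the
{\it needle}. The Runge approximation property provides such sequences, but it
provides no formula for them.

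A formula for straight needles in three dimensions was found in \cite{I07}.
It uses Yarmukhamedov's fundamental solution $\Phi_K$ of the Laplace equation
\cite{Y72,Y04}, which depends on an entire function $K$. One takes
$K(w)=E_\alpha(\tau w)$, where
\[
E_\alpha(z)=\sum_{n=0}^\infty\frac{z^n}{\Gamma(1+\alpha n)}
\]
is Mittag-Leffler's function. The main theorem of \cite{I07}, Theorem 4.2 there,
says that $1/(4\pi|y|)-\Phi_K(y)$ gives a needle sequence for suitably chosen
$\alpha_n\to0$ and $\tau_n\to\infty$. Theorem 5.1 there carries this over to the
Helmholtz equation by the Vekua transform. The later accounts
\cite[Section 1.3]{I10}, \cite[Section 2.3.2]{I20} and \cite[Section 2.4]{I23}
quote the construction from \cite{I07}, and we know of no other proof.

The proof in \cite{I07} has three substantial parts.
\begin{itemize}
\item The regular part of $\Phi_K$ is shown to be harmonic. This is
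Yarmukhamedov's theorem. It is verified by differentiating twice, integrating by
parts three times, and extracting the singularity by a power series and a residue.
\item $\Phi_K$ is shown to be small outside a cone. Following \cite{Y04}, it is
written as a double integral in which a cancellation removes an apparent
singularity on the axis.
\item For the Helmholtz equation a further estimate is made on a triple integral,
whose contour is divided into three pieces.
\end{itemize}

In this paper the first part is replaced by one application of Cauchy's theorem.
The second and the third follow from one inequality, \eqref{eq:bound}, which uses
no cancellation. The reason why this is possible can be put in one sentence:
\begin{itemize}
\item The estimate by absolute values loses only the reciprocal of the distance
to a line, which is {\it locally integrable} in $\R^3$, and for solutions of an
elliptic equation an $L^1$ bound controls all derivatives in the interior.
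\end{itemize}
We treat exactly the functions of \cite{I07}, for all straight needles and all
wave numbers. The conclusion is obtained for {\it all} sequences $\alpha_n\to0$,
$\tau_n\to\infty$, so the selection of the parameters by an exhaustion also
disappears.

The tools are classical. The representation of harmonic functions in
\eqref{eq:whittaker} is Whittaker's \cite[\S18.3]{WW}. The shift of contour which
leads to it is the one that connects the two integrals
\[
J_0(s)=\frac1\pi\int_0^\pi e^{is\cos b}\,db
=\frac2\pi\int_0^\infty\sin(s\cosh a)\,da,\qquad s>0
\]
(see \cite[Chapter VI]{W}). Lemmas \ref{lem:ML} and \ref{lem:vekua} are standard
facts on Mittag-Leffler's function and the Vekua transform, and we include their
proofs. No result of \cite{I07,Y72,Y04} is assumed. The construction itself, and
the idea of using it in the probe method, belong to those papers.

The paper is arranged as follows. Section 2 contains the definitions and the
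interior estimate. Section 3 explains the idea and gives the bound for
$E_\alpha$. The Laplace equation is treated in Section 4 and the Helmholtz
equation in Section 5. Theorems \ref{thm:laplace} and \ref{thm:helmholtz} have
the same numbers as their counterparts in \cite{I07}.

\section{Straight needle and needle sequence}

Let $\Omega$ be a bounded domain of $\R^3$ and let $\lambda\ge0$. Set
\[
G_\lambda(y)=\frac{\cos\lambda|y|}{4\pi|y|},\qquad y\ne0 .
\]
For $x\in\Omega$ and a unit vector $\omega$ let
$l_x(\omega)=\{x+t\omega\mid t\ge0\}$. As in \cite{I07}, a {\it straight needle}
with tip at $x$ directed to $\omega$ has the form
$\sigma=l_x(\omega)\cap\overline\Omega$. We shall use only that
$\Omega\setminus\sigma$ does not meet $l_x(\omega)$.

\begin{definition}
Let $v_n\in H^1(\Omega)$ solve $\triangle v+\lambda^2v=0$. Then $\{v_n\}$ is a
{\it needle sequence} for $(x,\sigma)$, with singular solution $G_\lambda$, if
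$v_n-G_\lambda(\,\cdot-x)$ and its gradient tend to $0$ in $L^2(F)$ for every
compact set $F\subset\Omega\setminus\sigma$.
\end{definition}

We recall the interior estimate. Let $U\subset\R^3$ be open, $F\subset U$ compact
and $m\ge0$ an integer. There is a constant $C=C(F,U,m,\lambda)$ such that every
solution of $\triangle h+\lambda^2h=0$ in $U$ satisfies
\begin{equation}\label{eq:interior}
\|h\|_{C^m(F)}:=\max_{|\mu|\le m}\,\sup_F|\partial^\mu h|\le C\|h\|_{L^1(U)} .
\end{equation}
For harmonic functions, in any dimension, this is the usual consequence of the
mean value property \cite[\S2.2.3, Theorem 7]{E}. For $\lambda>0$ apply that case
to $h(y)e^{\lambda t}$, which is harmonic in $U\times\,]-1,1[$.

\section{Main idea: only the size of $E_\alpha$ is needed}

The model is the two dimensional construction in \cite[Section 3]{I07}, which is
the identity
\[
\frac1z-\frac{E_\alpha(\tau z)}z=-\frac{E_\alpha(\tau z)-1}z .
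\]
Two things are evident here. The right-hand side is entire, and it is close to
$1/z$ wherever $|E_\alpha(\tau z)|$ is small. We shall make both evident in three
dimensions too. The regular part of $\Phi_K$ will be an average of the same entire
function, and $\Phi_K$ will be estimated by $|E_\alpha|$ alone.

The bound that we need holds in the sector
\[
S_\theta=\{z\in\mathbf C\mid\Re z\le|z|\cos\theta\}.
\]
It is well known for a fixed $\alpha$ \cite[Theorem 1.6]{P}, and the usual proof
is uniform in $\alpha$.

\begin{lemma}\label{lem:ML}
Let $0<\pi\beta/2<\theta<\pi/2$. There is a constant $M=M(\beta,\theta)$ such that
\[
|E_\alpha(z)|\le\frac{M}{1+|z|},\qquad z\in S_\theta,\quad0<\alpha\le\beta .
\]
\end{lemma}

\begin{proof}
Choose $\eta\in\,]\pi/2,\pi[$ with $\delta=\theta-\beta\eta>0$. Let $\gamma$
consist of the rays $\arg\zeta=\pm\eta$, $|\zeta|\ge1$, and the arc $|\zeta|=1$,
$|\arg\zeta|\le\eta$, oriented from the lower ray to the upper one. Hankel's
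formula $1/\Gamma(s)=(2\pi i)^{-1}\int_\gamma e^\zeta\zeta^{-s}d\zeta$
\cite[\S12.22]{WW} and the geometric series give
\begin{equation}\label{eq:ML}
E_\alpha(z)=\frac1{2\pi i}\int_\gamma
\frac{e^\zeta\,d\zeta}{\zeta(1-z\zeta^{-\alpha})}
\end{equation}
for $|z|<1$. If $z\in S_\theta$, then $z\zeta^{-\alpha}=qe^{i\phi}$ with $q\ge0$
and $\delta\le\phi\le2\pi-\delta$. Since $|1-qe^{i\phi}|\ge(1+q)\sin(\phi/2)$ and
$|\zeta|\ge1$, we have
\[
|\zeta(1-z\zeta^{-\alpha})|\ge(1+|z|)\sin(\delta/2).
\]
Hence \eqref{eq:ML} extends to $S_\theta$ by analytic continuation, and we can take
$M=(2\pi\sin(\delta/2))^{-1}\int_\gamma|e^\zeta|\,|d\zeta|$.
\end{proof}

\section{Whittaker's integral and needle sequence for the Laplace equation}

Let $\vartheta_1,\vartheta_2$ be orthogonal unit vectors and
$\omega=\vartheta_1\times\vartheta_2$. We use the coordinates
\[
y_1=y\cdot\vartheta_1,\quad y_2=y\cdot\vartheta_2,\quad y_3=y\cdot\omega,
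\quad\rho=\sqrt{y_1^2+y_2^2}.
\]
Yarmukhamedov's function is given for $y\ne0$ by
\begin{equation}\label{eq:Phi}
\Phi_K(y)=-\frac1{2\pi^2}\int_0^\infty\Im\left(\frac{K(w)}w\right)
\frac{du}{\sqrt{\rho^2+u^2}},\qquad w=y_3+i\sqrt{\rho^2+u^2}.
\end{equation}

\begin{theorem}\label{thm:whittaker}
Let $K$ be an entire function which is real on the real axis, is bounded on each
half-plane $\Re w\le c$, and satisfies $K(0)=1$. Let $f$ be the entire function
$(K(w)-1)/w$. Then, for $y\ne0$,
\begin{equation}\label{eq:whittaker}
G_0(y)-\Phi_K(y)=\frac1{8\pi^2}\int_0^{2\pi}
f(y_3+iy_1\cos\varphi+iy_2\sin\varphi)\,d\varphi .
\end{equation}
The right-hand side is harmonic in all of $\R^3$.
\end{theorem}

\begin{proof}
The integrand in \eqref{eq:whittaker} is harmonic in $y$, because
$1+(i\cos\varphi)^2+(i\sin\varphi)^2=0$. This gives the last assertion.

We have $\Phi_1(y)=(2\pi^2)^{-1}\int_0^\infty(|y|^2+u^2)^{-1}du=G_0(y)$, and so
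\[
2\pi^2\bigl(G_0(y)-\Phi_K(y)\bigr)=\int_0^\infty\frac{\Im f(w)}{\Im w}\,du .
\]
For bounded $y$ this integrand is $O((1+u^2)^{-1})$, since $f$ is real on the real
axis and is $O(1/|w|)$ in $\Re w\le c$. Thus the integral converges and is
continuous in $y$, and we may assume that $\rho>0$. The substitution
$u=\rho\sinh a$ turns it into
\[
\int_0^\infty\Im g(a)\,da,\qquad g(t)=f(y_3+i\rho\cosh t).
\]

The function $g$ is entire. On the half-strip $t=a+ib$, $a\ge0$, $0\le b\le\pi$,
\[
\Re(y_3+i\rho\cosh t)=y_3-\rho\sinh a\sin b\le y_3,\qquad|\cosh t|\ge\sinh a ,
\]
so $g(t)=O(e^{-a})$ there. Cauchy's theorem on the half-strip gives
\[
\int_0^\infty\bigl(g(a)-g(a+i\pi)\bigr)\,da=i\int_0^\pi g(ib)\,db .
\]
Since $g(a+i\pi)=\overline{g(a)}$, this means that
\[
\int_0^\infty\Im g(a)\,da=\frac12\int_0^\pi g(ib)\,db
=\frac14\int_0^{2\pi}f(y_3+i\rho\cos b)\,db .
\]
Finally $y_1\cos\varphi+y_2\sin\varphi=\rho\cos(\varphi-\varphi_0)$ for some
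$\varphi_0$, and \eqref{eq:whittaker} follows.
\end{proof}

From now on $K(w)=E_\alpha(\tau w)$ with $0<\alpha<1$ and $\tau>0$. Theorem
\ref{thm:whittaker} applies to this $K$. Indeed, $K$ is bounded on some $S_\theta$
with $\theta<\pi/2$ by Lemma \ref{lem:ML}, and the part of the half-plane
$\Re w\le c$ outside $S_\theta$ is bounded.

\begin{definition}
We denote by $v(y;\alpha,\tau)$ the entire harmonic function \eqref{eq:whittaker}
for this $K$. It is the function $v(y;\alpha,\tau,\vartheta_1,\vartheta_2)$ of
\cite[Definition 4.1]{I07}.
\end{definition}

\begin{theorem}\label{thm:laplace}
Let $\sigma$ be a straight needle with tip at $x\in\Omega$ directed to $\omega$.
Take any $\alpha_n\in\,]0,1[$ and $\tau_n>0$ with $\alpha_n\to0$ and
$\tau_n\to\infty$. Then $\{v(\,\cdot-x;\alpha_n,\tau_n)|_\Omega\}$ is a needle
sequence for $(x,\sigma)$ with singular solution $G_0$. More precisely,
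\[
\|v(\,\cdot-x;\alpha_n,\tau_n)-G_0(\,\cdot-x)\|_{C^m(F)}=O(\tau_n^{-1})
\]
for every compact set $F\subset\R^3\setminus l_x(\omega)$ and every $m$.
\end{theorem}

\begin{proof}
We may take $x=0$. Let $U$ be a bounded open neighbourhood of $F$ whose closure
does not meet $l_0(\omega)$. By compactness there are $r>0$ and
$\theta\in\,]0,\pi/2[$ such that every $y\in U$ satisfies $|y|\ge r$ and
\begin{equation}\label{eq:cone}
y_3\le|y|\cos\theta .
\end{equation}
Set $\beta=\theta/\pi$ and let $\alpha\le\beta$.

Let $y$ be any point with \eqref{eq:cone} and $\rho>0$. The number $w$ in
\eqref{eq:Phi} has $\Re w=y_3$ and $|w|\ge|y|$. Hence $\tau w\in S_\theta$, and
Lemma \ref{lem:ML} gives $|K(w)|\le M/(1+\tau|y|)$. Since also
$|w|\ge\sqrt{\rho^2+u^2}$, we obtain
\begin{equation}\label{eq:bound}
|\Phi_K(y)|\le\frac{M}{2\pi^2(1+\tau|y|)}\int_0^\infty\frac{du}{\rho^2+u^2}
=\frac{M}{4\pi\rho\,(1+\tau|y|)} .
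\end{equation}
By Theorem \ref{thm:whittaker} the function $\Phi_K=G_0-v$ is harmonic in $U$.
Therefore \eqref{eq:interior} yields
\[
\|v-G_0\|_{C^m(F)}\le C\|\Phi_K\|_{L^1(U)}
\le\frac{CM}{4\pi r\tau}\int_U\frac{dy}\rho .
\]
The last integral is finite, as one sees in cylindrical coordinates, and $C$, $M$
do not depend on $\alpha$ or $\tau$. Since $\alpha_n\le\beta$ for large $n$, the
theorem follows.
\end{proof}

\begin{remark}
On the axis the integrand in \eqref{eq:whittaker} does not depend on $\varphi$.
Thus
\[
v(s\omega;\alpha,\tau)=\frac{E_\alpha(\tau s)-1}{4\pi s}\quad(s\ne0),\qquad
v(0;\alpha,\tau)=\frac{\tau}{4\pi\Gamma(1+\alpha)},
\]
which is Theorem 4.3 of \cite{I07}. Differentiating \eqref{eq:whittaker} gives
$\nabla v(s\omega;\alpha,\tau)=f'(s)\,\omega/(4\pi)$, which is the formula of
Remark 4.3 there.
\end{remark}

\section{Vekua transform and needle sequence for the Helmholtz equation}

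Let $\lambda>0$. For a function $h$ which is continuous in $\R^3\setminus\{0\}$
and $O(1/|y|)$ at the origin, the Vekua transform \cite{V} is
\[
T_\lambda h(y)=h(y)-\frac{\lambda|y|}2\int_0^1
h(ty)\,J_1\bigl(\lambda|y|\sqrt{1-t}\,\bigr)\sqrt{\frac t{1-t}}\,dt .
\]
The Bessel function $J_1$ satisfies $|J_1(s)|\le s/2$ for $s\ge0$
\cite[\S3.31]{W}. Hence
\begin{equation}\label{eq:T}
|T_\lambda h(y)|\le|h(y)|+\frac{\lambda^2|y|^2}4\int_0^1|h(ty)|\sqrt t\,dt .
\end{equation}

\begin{definition}
As in \cite[Definition 5.2]{I07}, set
$v^\lambda(\,\cdot\,;\alpha,\tau)=T_\lambda v(\,\cdot\,;\alpha,\tau)$.
\end{definition}

One computation gives both of the properties of $T_\lambda$ that we need.

\begin{lemma}\label{lem:vekua}
We have $T_\lambda G_0=G_\lambda$. The equation $\triangle h+\lambda^2h=0$ is
satisfied by $G_\lambda$ in $\R^3\setminus\{0\}$ and by $v^\lambda$ in $\R^3$.
\end{lemma}

\begin{proof}
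Let $h$ be harmonic and homogeneous of degree $d\ge-1$, and write
$(a)_k=\Gamma(a+k)/\Gamma(a)$. From
\[
J_1(s)=\sum_{k=1}^\infty\frac{(-1)^{k-1}(s/2)^{2k-1}}{k!\,(k-1)!},\qquad
\int_0^1t^{d+1/2}(1-t)^{k-1}dt=\frac{(k-1)!}{(d+3/2)_k}
\]
we get
\[
T_\lambda h(y)=\sum_{k=0}^\infty
\frac{(-\lambda^2)^k\,|y|^{2k}h(y)}{4^k\,k!\,(d+3/2)_k}.
\]
As $4^kk!\,(1/2)_k=(2k)!$, this gives $T_\lambda G_0=G_\lambda$. As
$\triangle(|y|^{2k}h)=4k(k+d+1/2)|y|^{2k-2}h$, it also gives
$(\triangle+\lambda^2)T_\lambda h=0$.

Expanding $f$ in \eqref{eq:whittaker}, we write $v$ as a series of homogeneous
harmonic polynomials which converges uniformly on balls. The transformed series
converges to $v^\lambda$ uniformly on balls by \eqref{eq:T}, hence locally in
$C^2$ by \eqref{eq:interior}. So $v^\lambda$ solves the equation in $\R^3$.
\end{proof}

\begin{theorem}\label{thm:helmholtz}
Let $\lambda>0$ be arbitrary and let $x$, $\sigma$, $\alpha_n$, $\tau_n$ be as in
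Theorem \ref{thm:laplace}. Then
$\{v^\lambda(\,\cdot-x;\alpha_n,\tau_n)|_\Omega\}$ is a needle sequence for
$(x,\sigma)$ with singular solution $G_\lambda$. More precisely,
\[
\|v^\lambda(\,\cdot-x;\alpha_n,\tau_n)-G_\lambda(\,\cdot-x)\|_{C^m(F)}
=O(\tau_n^{-1/2})
\]
for every compact set $F\subset\R^3\setminus l_x(\omega)$ and every $m$.
\end{theorem}

\begin{proof}
Take $x=0$, choose $U$, $\theta$, $\beta$ as in the proof of Theorem
\ref{thm:laplace}, and let $\alpha\le\beta$. By Lemma \ref{lem:vekua} the function
$G_\lambda-v^\lambda=T_\lambda\Phi_K$ solves the Helmholtz equation in $U$.
Let $y\in U$ with $\rho>0$. For $t>0$ the point $ty$ also satisfies
\eqref{eq:cone}, so we can insert \eqref{eq:bound} into \eqref{eq:T}:
\begin{align*}
|T_\lambda\Phi_K(y)|
&\le\frac M{4\pi\rho}\left(\frac1{\tau|y|}
+\frac{\lambda^2|y|^2}4\int_0^\infty\frac{dt}{\sqrt t\,(1+\tau|y|t)}\right)\\
&=\frac M{4\pi\rho}\left(\frac1{\tau|y|}
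+\frac{\pi\lambda^2|y|^{3/2}}{4\sqrt\tau}\right).
\end{align*}
Hence $\|G_\lambda-v^\lambda\|_{L^1(U)}=O(\tau^{-1/2})$ as $\tau\to\infty$,
uniformly in $\alpha\le\beta$. Now apply \eqref{eq:interior}.
\end{proof}

\begin{remark}
Fix $\alpha\in\,]0,1[$ and let $F$ be a compact set outside the closed cone
$y_3\ge|y|\cos(\pi\alpha/2)$. In the proofs of Theorems \ref{thm:laplace} and
\ref{thm:helmholtz} we can then choose $U$ and $\theta$ with
$\theta>\pi\alpha/2$, and use $\beta=\alpha$. Thus $\Phi_K=O(\tau^{-1})$ and
$G_\lambda-v^\lambda=O(\tau^{-1/2})$ in $C^m(F)$. This recovers the decay for a
fixed $\alpha$ obtained in \cite{I07}, with the same cone and the same rates.
\end{remark}

\begin{remark}
As observed in \cite[Remark 5.3]{I07}, adding the entire solution
$i\sin(\lambda|y|)/(4\pi|y|)$ to $v^\lambda$ gives a needle sequence with singular
solution $e^{i\lambda|y|}/(4\pi|y|)$.
\end{remark}

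\section{Conclusion and an open problem}

The two needle sequence theorems of \cite{I07} follow from the identity
\eqref{eq:whittaker} and the inequality \eqref{eq:bound}. The identity shows that
the functions solve the equation across the needle, and the inequality shows that
they converge away from it. We close with two comments on the scope of the argument.
\begin{itemize}
\item Yarmukhamedov's theorem, as quoted in \cite[Theorem 4.1]{I07}, also covers
functions $K$ which are controlled only on vertical strips, and has a version with
$\lambda>0$. The needle sequences use neither of these cases, and we have not
reproved them.
\item The paper \cite{I07} asks for a needle sequence in closed form when the
needle is not a segment. Our argument uses the symmetry about the axis and does
not answer this question.
\end{itemize}

\end{document}
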